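\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HFB}{\widehat{HFB}}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Braids with the Same Categorified Burau Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boninger categorified every minor of $B-\lambda I$, where $B$ is the Burau matrix of a braid, and asked whether the resulting Heegaard Floer groups determine the braid. The groups attached to single entries are known to detect the trivial braid. We show that they are not a complete invariant: for every $n\ge 33$ there are distinct $n$-strand braids for which all $n^2$ of these triply graded groups agree, and the number of braids sharing them can be exponential in $n$. With one more strand, a group attached to a $2\times2$ minor separates such a pair, so the categorified minors are not determined by the categorified entries. We also observe that the entries become a complete invariant after a fixed stabilization to $2n-1$ strands. The question for the whole family of minors remains open.
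\end{abstract}
\maketitle

\section{Introduction}

The full Burau representation
$$
\psi_n:B_n\to GL_n(\Z[t^{\pm1}])
$$
loses information once there are enough strands. It is injective for $n\le3$ \cite{MP}, and a recent preprint of Bharathram, Birman and Brendle treats $n=4$ \cite{BBB}, but work of Moody, Long--Paton and Bigelow produces elements of its kernel for all $n\ge5$ \cite{Moo,LP,Big}. The loss comes from cancellation, since an entry of $\psi_n(\rho)$ is a signed count of intersections between two arcs in a punctured disk. Floer homology keeps the points that cancel. Khovanov--Seidel \cite{KS} and Bouchair \cite{Bou} showed that categorifications built in this way detect the trivial braid.

Boninger passed from entries to minors. Given $\rho\in B_n$ and sets ${\bf j},{\bf k}\subset\{1,\dots,n\}$ with $|{\bf j}|=|{\bf k}|$, he defines a triply graded Heegaard Floer group $\HFB(\rho,{\bf j},{\bf k})$ whose Euler characteristic is the corresponding minor of $\psi_n(\rho)-\lambda I_n$ \cite[Theorem 1.2]{Bon}. We call $|{\bf j}|$ the \emph{size} of the group. The groups of size one already detect the trivial braid \cite[Theorem 6.3]{Bon}. For a representation, detecting the identity is equivalent to injectivity. For a collection of graded groups it is not, and Boninger raised the following question.

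\begin{question}[{\cite[Question 1.6]{Bon}}]\label{q:main}
Is a braid $\rho$ determined by its groups $\HFB(\rho,{\bf j},{\bf k})$?
\end{question}

Our main result answers this in the negative for the groups of size one, which together form the categorified Burau matrix.

\begin{thm}\label{thm:main}
Let $s\ge1$ and $n\ge31s+2$. There are infinitely many sets of $2^s$ distinct braids in $B_n$ such that any two braids $\rho,\rho'$ in the same set satisfy
$$
\HFB(\rho,\{j\},\{k\})\cong\HFB(\rho',\{j\},\{k\})\qquad\text{for all }1\le j,k\le n,
$$
by isomorphisms preserving all three gradings. In particular, the groups of size one do not determine the braid when $n\ge33$.
\end{thm}

We make three comments on the statement.
\begin{enumerate}[label=(\roman*)]
\item The braids are simple to describe. Each is the Garside half twist followed by a power of the Dehn twist about a curve enclosing two punctures.
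\item Taking Euler characteristics gives $\psi_n(\rho)=\psi_n(\rho')$. The theorem says more: the two matrices agree term by term, before any cancellation, and even the Maslov gradings of the terms agree.
\item Some lower bound on $n$ is needed, because the groups of size one determine $\rho$ whenever $\psi_n$ is injective.
\end{enumerate}

\subsection{Recovering the lost information}

The minors of a matrix are functions of its entries, so one might suspect that the larger groups add nothing to those of size one. Our examples show that they do add something.

\begin{thm}\label{thm:two}
For every $n\ge34$ there are braids $\rho,\rho'\in B_n$ whose triply graded groups of size one all agree, and for which
$$
\operatorname{rk}\HFB(\rho,\{1,n\},\{2,3\})=6912,\qquad \operatorname{rk}\HFB(\rho',\{1,n\},\{2,3\})=3456.
$$
\end{thm}

The information can also be recovered in size one, at the cost of extra strands. We regard $B_n$ as a subgroup of $B_{2n-1}$ by adding straight strands on the right.

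\begin{thm}\label{thm:stab}
For each $n\ge2$ there is a braid $\theta\in B_{2n-1}$ such that every $\rho\in B_n$ is determined by the ranks of the groups $\HFB(\theta\rho,\{j\},\{k\})$, for $1\le j\le n$ and $1\le k\le2n-1$.
\end{thm}

\subsection{Discussion and related work}

The earlier results that we know of in this direction concern detection of the identity. Besides \cite{KS,Bou,Bon}, these include the theorems of Baldwin--Grigsby for link Floer homology \cite{BG} and of Lipshitz--Ozsv\'ath--Thurston for bordered bimodules \cite{LOT}. Theorem \ref{thm:main} does not conflict with the faithfulness of the categorical actions in \cite{KS,LOT}, because a bimodule carries more structure than its graded ranks. Anghel and Juh\'asz have recently defined another Floer homology for braids \cite{AJ}, which we do not consider.

We compute with bigraded intersection numbers, as in Khovanov--Seidel. The idea of looking for arcs whose crossings have coinciding winding numbers belongs to Moody, Long--Paton and Bigelow. Their constructions make crossings cancel in pairs, which is invisible to the Burau matrix but visible to Floer homology. We instead construct \emph{three} disjoint arcs whose crossings with a fixed segment have the same bigradings, in three different orders. Three such arcs can be reconnected by a move resembling Honda's bypass \cite{Hon}, and no graded count changes. Theorem \ref{thm:stab} is much easier: it is essentially a translation of Dynnikov's coordinates \cite{Dyn} into the language of $\HFB$.

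\subsection{Further directions}

We have not settled Question \ref{q:main} for the whole family of groups. Theorem \ref{thm:main} shows that a positive answer would have to use groups of size at least two, and we do not know whether any bounded size is enough.

\begin{question}
Is there an $m$, independent of $n$, such that the groups of size at most $m$ determine every braid in $B_n$?
\end{question}

We also have no reason to think that $33$ is optimal.

\begin{question}
Do the groups of size one determine the braid for any $n$ with $5\le n\le32$?
\end{question}

\subsection{Outline}

Section \ref{sec:not} fixes notation, and Section \ref{sec:back} reduces the groups of size one to a count of crossings. Section \ref{sec:arcs} contains the main construction. We prove Theorem \ref{thm:main} in Section \ref{sec:braids}, and Theorems \ref{thm:two} and \ref{thm:stab} in Section \ref{sec:rec}.

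\section{Notation}\label{sec:not}

Let $D\subset\C$ be the closed unit disk, with basepoint $*=-i$ and punctures $z_1<\dots<z_n$ on the real axis. A braid is represented by a diffeomorphism of $D$ which permutes the punctures and is the identity near $\partial D$. Braids are composed from right to left, and $\Delta$ is the clockwise half twist on all strands. As in \cite{Bon}, the \emph{noodle} $\eta_j$ is the standard loop at $*$ going clockwise around $z_j$, and the \emph{chopstick} $\varepsilon_k$ is the vertical arc between the top of $D$ and $z_k$. We orient chopsticks downward, and we assume that noodles leave $*$ vertically.

It will be convenient to let the punctures be any $n$ interior points of $D$. An \emph{arc system} $a=(a_1,\dots,a_n)$ consists of disjoint arcs from $\partial D$ to the punctures, with $a_k$ equal to $\varepsilon_k$ near $\partial D$. There is then a diffeomorphism $\phi_a$ of $D$, equal to the identity near $\partial D$, with $\phi_a(a_k)=\varepsilon_k$ for all $k$. The \emph{word} of an oriented curve $\eta$ with respect to $a$ is obtained by writing $x_k$ whenever $\phi_a(\eta)$ crosses $\varepsilon_k$ from left to right, and $x_k^{-1}$ whenever it crosses from right to left. For a loop at $*$, this word represents its class in the free fundamental group of the punctured disk.

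A \emph{bigon} is an embedded disk bounded by one subarc from each of two curves, with no puncture or basepoint in its interior. We write $i(\cdot,\cdot)$ for geometric intersection number and $T_C$ for the left-turning Dehn twist about $C$. We use three standard facts about essential simple closed curves in a punctured surface \cite[Proposition 1.7, Lemma 1.8, Proposition 3.4, Section 3.3]{FM}.
\begin{enumerate}[label=(F\arabic*)]
\item Two curves with no bigon realize their geometric intersection number, and any two of their lifts to the universal cover meet at most once. The first statement also holds if one curve is replaced by an arc between punctures.
\item If $i(\alpha,\beta)=0$ and $N\ge1$, then $i(\alpha,T_C^N\beta)=N\,i(C,\alpha)\,i(C,\beta)$.
\item If $T_C^N=T_{C'}^{N'}$ with $N,N'\ge1$, then $C$ is isotopic to $C'$ and $N=N'$.
\end{enumerate}

\section{Background on the Groups $\HFB$}\label{sec:back}

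\subsection{Heegaard diagrams}

We recall the construction of \cite[Section 5]{Bon}. View $D$ inside the sphere $\C\cup\{\infty\}$, extend $\rho$ by the identity, and put $w_j=z_j-2i$. The overbridge $o_j$ is the image under $\rho$ of the vertical segment from $w_j$ to $z_j$. The underbridges $u_k$ are disjoint arcs: $u_k$ follows $\varepsilon_k$ up from $z_k$, passes around the right of $D$, and reaches $w_k$ from below.

For $j\in{\bf j}$, let $\beta_j$ be the boundary of a thin neighborhood of $o_j$. For $k\in{\bf k}$, attach a handle with feet at $z_k$ and $w_k$, and close up $u_k$ over the handle to a curve $\alpha_k$. Call the resulting surface $\Sigma$. Its basepoints are the $z_k$ and $w_k$ with $k\notin{\bf k}$, together with two points $p_L,p_R$ just outside $D$, to the left and to the right of the overbridges. We write $\Sigma^\circ$ for the complement of the basepoints. The group $\HFB(\rho,{\bf j},{\bf k})$ is the hat Heegaard Floer homology of this diagram. The complexes that we use to compute it have zero differential, so the coefficients can be $\Z$ or $\Z/2$.

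In size one, the generators are the points of $\rho(\eta_j)\cap\varepsilon_k$, together with one \emph{anchor point} below $w_j$ if $j=k$.

\subsection{Gradings}

The \emph{winding} of a path is the sum of its clockwise winding numbers about all the punctures. This is a real number, and an integer for a closed path. Let $b$ be a smooth arc which starts on $\partial D$ with vertical tangent, and let $p\in b$. We define:
\begin{itemize}
\item $\omega_b(p)$, the winding of the path which runs clockwise along $\partial D$ from $*$ to the start of $b$ and then follows $b$ to $p$;
\item $\tau_b(p)$, the total clockwise turning of the tangent to $b$ from its start to $p$, in units of $\pi$.
\end{itemize}

\begin{defn}
If two such arcs $\eta$ and $b$ meet transversely at $p$, put
$$
A(p)=\omega_\eta(p)-\omega_b(p),\qquad M(p)=\lfloor\tau_\eta(p)-\tau_b(p)\rfloor .
$$
Their \emph{graded intersection} is $\langle\eta,b\rangle=\sum_{p\in\eta\cap b}t^{A(p)}q^{M(p)}$.
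\end{defn}

This polynomial is unchanged if we apply to both arcs, and to the punctures, a diffeomorphism of $D$ which is the identity near $\partial D$. Indeed, $A(p)$ is the winding of a closed loop. The number $\tau_\eta(p)-\tau_b(p)$ is never an integer at a transverse crossing, and the group of such diffeomorphisms is connected, so $M(p)$ is unchanged as well.

The two Alexander gradings of \cite[Section 5.3]{Bon} are as follows. The anchor has $(A_1,A_2)=(0,1)$. A point $p\in\rho(\eta_j)\cap\varepsilon_k$ has $A_2(p)=0$, and $A_1(p)$ is the signed number of times that $\rho(\eta_j)$, before reaching $p$, crosses vertical cuts drawn just to the right of the chopsticks. Closing this path up along $\varepsilon_k$ and $\partial D$ crosses $k-1$ more cuts from right to left, so $A_1(p)=A(p)+k-1$. We take $M$ as the Maslov grading, and put the anchor in degree $1$.

\begin{rmk}
In \cite{Bon} the Maslov grading is a relative grading, defined from the Maslov index $\mu$ and the multiplicities at the $w$ basepoints and $p_R$. The function $M$ is an absolute lift of it, up to an overall sign convention. To see this, take a domain which joins two non-anchor points and avoids $p_L$ and $p_R$. After filling in the feet of the handle, it is the sum of a $2$-chain in $D$ and a multiple of the disk bounded by $\beta_j$. The second summand contributes zero to $\mu-2n_w$, and the index of the first is the difference of turning numbers at its corners. The function $M$ also compares generators which are joined by no domain, and this only strengthens Theorem \ref{thm:main}. The anchor lies in a part of the diagram that does not depend on $\rho$, so the convention chosen for its degree has no effect on our results.
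\end{rmk}

\subsection{The groups of size one}

The next lemma makes explicit the description in \cite[Section 6.1]{Bon}.

\begin{lemma}\label{lem:one}
Suppose that the word of $\rho(\eta_j)$ with respect to the chopsticks is reduced. Then $\HFB(\rho,\{j\},\{k\})$ is free, and with $t,\lambda,q$ recording $A_1,A_2,M$, its Poincar\'e polynomial is
$$
t^{k-1}\langle\rho(\eta_j),\varepsilon_k\rangle+\delta_{jk}\,\lambda q .
$$
\end{lemma}

\begin{proof}
We claim that $\alpha_k$ and $\beta_j$ have no bigon in $\Sigma^\circ$. An innermost bigon would be a component of $\Sigma\setminus(\alpha_k\cup\beta_j)$. A component which leaves $D$, directly or through the handle, either contains one of $p_L,p_R,w_j$ or has two corners at the anchor, so it is not a bigon. A bigon inside $D$ would give a subword $x_k^{\pm1}Wx_k^{\mp1}$ of the word of $\rho(\eta_j)$ with $W$ trivial in the free group, contrary to hypothesis. This proves the claim.

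By (F1), no Whitney disk in $\Sigma^\circ$ joins two distinct generators. The differential therefore vanishes.
\end{proof}

Every braid has a representative for which this word is reduced. Setting $q=-1$ recovers the $(j,k)$ entry of $\psi_n(\rho)-\lambda I_n$.

\section{Two Arc Systems with the Same Graded Crossings}\label{sec:arcs}

\subsection{Weights}

Let $c$ be a horizontal segment joining two punctures and containing no others. Let $U$ be a thin disk neighborhood of $c$, and let $C=\partial U$. For interior points $p,p'$ of $c$, write $\omega(p,p')$ for the winding of the segment from $p$ to $p'$. Fix an interior point $c_0$.

Suppose that $b$ starts vertically on $\partial D$ and crosses the interior of $c$ only at right angles. The \emph{weight} of a crossing $p$, and the \emph{crossing polynomial} of $b$, are
$$
\wt(p)=t^{\omega_b(p)+\omega(p,c_0)}\,q^{\tau_b(p)},\qquad [b]=\sum_{p}\wt(p).
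$$
The exponents of $t$ are real numbers, any two of which differ by an integer. A bar will denote the substitution $(t,q)\mapsto(t^{-1},q^{-1})$.

Suppose that the subarc of $b$ between two consecutive crossings, together with the segment of $c$ between them, bounds a disk containing $W$ punctures and neither endpoint of $c$. In passing from the first crossing to the second,
\begin{equation}\label{eq:rule}
\text{the weight is multiplied by }
\begin{cases}
t^{W}q&\text{if the subarc runs clockwise around the disk},\\
t^{-W}q^{-1}&\text{if it runs counterclockwise}.
\end{cases}
\end{equation}
The clockwise subarcs are those that travel leftward below $c$ or rightward above it. The rule for the exponent of $t$ is the one used by Bigelow \cite{Big}.

We call an arc \emph{tight} if every subarc between consecutive crossings is of this kind, with $W\ge1$. A tight arc forms no bigon with $c$. It forms none with $C$ either, since each of its segments inside $U$ has a puncture of $U$ on both sides.

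\subsection{Three arcs}

Take $c=[0,19]\times\{0\}$, with a puncture at each end. Let gap $m$ be the interval $(m,m+1)$. Place further punctures very close to the midpoints of the gaps, above or below $c$, in the following numbers:
$$
\begin{array}{c|cccccccccccccc}
\text{gap}&1&2&3&5&7&8&10&11&13&14&15&16&17\\\hline
\text{above}&1&0&1&0&1&0&1&1&0&1&0&1&0\\
\text{below}&2&3&0&2&2&3&0&2&5&0&3&0&2
\end{array}
$$
There are $2+7+24=33$ punctures in all.

We define arcs $\gamma_1,\gamma_2,\gamma_3$. Each comes straight down from above and crosses $c$ at six integer points, in the order
$$
\gamma_1:\ 6,5,3,2,1,4;\qquad
\gamma_2:\ 9,8,7,10,12,11;\qquad
\gamma_3:\ 13,14,18,17,16,15 .
$$
Consecutive crossings are joined by semicircles, alternately below and above $c$. After its last crossing, each arc ends at the puncture above the gap immediately to the left. The arcs are embedded and disjoint, as Figure \ref{fig:three} shows.

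\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.78]
\draw[very thick] (0,0)--(19,0);
\fill (0,0) circle (3pt);
\fill (19,0) circle (3pt);
\node[above] at (0.4,0) {$c$};
\draw[blue,thick] (6,2.6)--(6,0) arc (0:-180:0.5) arc (0:180:1) arc (0:-180:0.5) arc (0:180:0.5) arc (180:360:1.5) to[out=90,in=0] (3.5,0.25);
\draw[red,thick] (9,2.6)--(9,0) arc (0:-180:0.5) arc (0:180:0.5) arc (180:360:1.5) arc (180:0:1) arc (0:-180:0.5) to[out=90,in=0] (10.5,0.25);
\draw[green!50!black,thick] (13,2.6)--(13,0) arc (180:360:0.5) arc (180:0:2) arc (0:-180:0.5) arc (0:180:0.5) arc (0:-180:0.5) to[out=90,in=0] (14.5,0.25);
\node[above] at (6,2.6) {$\gamma_1$};
\node[above] at (9,2.6) {$\gamma_2$};
\node[above] at (13,2.6) {$\gamma_3$};
\foreach \m in {1,3,7,10,11,14,16} \fill (\m+0.5,0.25) circle (2pt);
\foreach \m/\k in {1/2,2/3,5/2,7/2,8/3,11/2,13/5,15/3,17/2} \node at (\m+0.5,-0.24) {\tiny $\k$};
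\foreach \m in {1,...,18} \node[gray] at (\m,-1.9) {\tiny $\m$};
\end{tikzpicture}
\caption{The three arcs. A dot is a puncture, and a number just below $c$ is a cluster of that many punctures. The bottom row gives positions along $c$.}
\label{fig:three}
\end{figure}

Let $n\ge33$. Place a scaled copy of this picture in $D$, and extend $\gamma_1,\gamma_2,\gamma_3$ above the picture so that they start like $\varepsilon_1,\varepsilon_2,\varepsilon_3$. For $k>33$, let $\gamma_k$ be a very short initial segment of $\varepsilon_k$, and put a puncture at its end. The complement of these arcs in $D$ is connected, and we complete them to an arc system $\gamma$. Among all completions we choose one with the fewest crossings with $c$. We arrange that all crossings are at right angles, and that the two arcs ending at the endpoints of $c$ arrive horizontally from outside $U$.

\begin{prop}\label{prop:three}
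The arcs $\gamma_1,\gamma_2,\gamma_3$ are tight, and $[\gamma_1]=[\gamma_2]=[\gamma_3]$.
\end{prop}

\begin{proof}
Divide all weights by that of the first crossing of $\gamma_1$. Each of the three arcs has $\tau=0$ at its first crossing. Above $c$ there is one puncture between positions $6$ and $9$, and there are two between positions $9$ and $13$. The three first crossings therefore have weights $1$, $t$ and $t^3$.

Now apply (\ref{eq:rule}). Above each arrow we record the number of punctures enclosed, with a plus sign for a clockwise semicircle:
\begin{align*}
\gamma_1:&\quad 1\xrightarrow{+2}t^2q\xrightarrow{-1}t\xrightarrow{+3}t^4q\xrightarrow{-1}t^3\xrightarrow{-5}t^{-2}q^{-1},\\
\gamma_2:&\quad t\xrightarrow{+3}t^4q\xrightarrow{-1}t^3\xrightarrow{-5}t^{-2}q^{-1}\xrightarrow{+2}1\xrightarrow{+2}t^2q,\\
\gamma_3:&\quad t^3\xrightarrow{-5}t^{-2}q^{-1}\xrightarrow{+2}1\xrightarrow{+2}t^2q\xrightarrow{-1}t\xrightarrow{+3}t^4q .
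\end{align*}
Every semicircle encloses a puncture, and the three lists are cyclic rotations of one another.
\end{proof}

We write $P$ for this common crossing polynomial.

\subsection{Reconnecting the arcs}

Let $H$ be a thin rectangle just inside $\partial D$, which is crossed from top to bottom by $\gamma_1,\gamma_2,\gamma_3$ and which meets no other arc and no puncture. Call the three points on its top edge $s_1,s_2,s_3$. For $r=1,3$, let $h_r$ be the \emph{hairpin} which leaves the bottom of $H$ beside $\gamma_r$, follows $\gamma_r$ closely, goes around its end, and returns on the other side. The bottom edge of $H$ now carries seven points. From left to right they are
$$
\underbrace{1}_{h_1}\quad\underbrace{2}_{\gamma_1}\quad\underbrace{3}_{h_1}\quad\underbrace{4}_{\gamma_2}\quad\underbrace{5}_{h_3}\quad\underbrace{6}_{\gamma_3}\quad\underbrace{7}_{h_3}.
$$
Erase the arcs inside $H$, and join the ten points on $\partial H$ in one of two noncrossing ways:
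\begin{align*}
a:&\qquad (s_1,1),\quad(s_2,2),\quad(s_3,7),\quad(3,6),\quad(4,5);\\
a':&\qquad (s_1,1),\quad(s_2,6),\quad(s_3,7),\quad(3,4),\quad(2,5).
\end{align*}
With $a_k=a'_k=\gamma_k$ for $k\ge4$, we obtain two arc systems $a$ and $a'$. Their first three arcs take the following routes:
$$
\begin{array}{c|ccc}
&k=1&k=2&k=3\\\hline
a_k&h_1\text{, then }\gamma_3&\gamma_1&h_3\text{, then }\gamma_2\\
a'_k&h_1\text{, then }\gamma_2&\gamma_3&h_3\text{, then }\gamma_1
\end{array}
$$

\begin{lemma}\label{lem:systems}
The arc systems $a$ and $a'$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item $[a_k]=[a'_k]$ for all $k$.
\item The arcs $a_k$ and $a'_k$ are tight for $k\le3$.
\item The word of $C$ with respect to either system is cyclically reduced.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only $k\le3$ needs an argument. Since $H$ contains no punctures, moving sideways inside $H$ does not affect weights. Thus $[a_2]=[a'_2]=P$.

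The outgoing half of $h_1$ contributes $P$ to both $[a_1]$ and $[a'_1]$. The hairpin then turns counterclockwise around one puncture, so its returning half contributes $t^{-1}q^{-1}P$. Both arcs next make a clockwise half turn in $H$ and follow one of the $\gamma_r$. By Proposition \ref{prop:three}, this last part contributes $t^{-1}P$ whichever $\gamma_r$ is followed. The case $k=3$ is the same with all turns reversed. Hence
$$
[a_1]=[a'_1]=(1+t^{-1}q^{-1}+t^{-1})P,\qquad [a_3]=[a'_3]=(1+tq+t)P .
$$

(ii) A subarc between consecutive crossings is of one of three types. It may be parallel to a semicircle of some $\gamma_r$. It may be the tip of a hairpin, which encloses one puncture. Or it may pass through $H$ and join two of the positions $6,9,13$ above $c$, in which case it encloses at least one puncture.

(iii) We treat $a$; the proof for $a'$ is identical. Let $v$ be the word of $c$, and let $a_f$ and $a_g$ be the arcs which end at its initial and terminal points. The word of $C$ is $vx_gv^{-1}x_f$. If this is not cyclically reduced, then $v$ contains a cancelling pair, or begins with $x_f^{\pm1}$, or ends with $x_g^{\pm1}$.

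In each case a subarc of $c$ cuts off, from the disk complementary to $a$, a bigon with a single arc $a_k$. Here we allow one corner to be an endpoint of $c$. Choose an innermost such bigon. By (ii), and because $a_1,a_2,a_3$ do not end on $c$, we have $k\ge4$. The bigon misses $\gamma_1,\gamma_2,\gamma_3$, since all their crossings with $c$ lie on $a_1\cup a_2\cup a_3$. Pushing $\gamma_k$ across the bigon then reduces the number of crossings, contrary to the choice of $\gamma$.
\end{proof}

The chopsticks thus have the same graded crossings with $\phi_a(c)$ as with $\phi_{a'}(c)$. A different arc tells the two apart.

\begin{lemma}\label{lem:e}
Let $e$ be the straight segment from $z_2$ to $z_3$. Then $\phi_a^{-1}(e)$ and $\phi_{a'}^{-1}(e)$ are isotopic to tight arcs which cross $c$ in $24$ and $12$ points respectively. Consequently
$$
i(\phi_a(C),e)=48,\qquad i(\phi_{a'}(C),e)=24 .
$$
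\end{lemma}

\begin{proof}
The segment $e$ is isotopic to the arc which goes up $\varepsilon_2$, across near the boundary, and down $\varepsilon_3$. So $\phi_a^{-1}(e)$ runs backward along $\gamma_1$, then along $h_3$, and then along $\gamma_2$. It has $6+12+6=24$ crossings.

The arc $\phi_{a'}^{-1}(e)$ runs backward along $\gamma_3$, then along $h_3$, and then along $\gamma_1$. Its first two passes along $\gamma_3$ are adjacent, and can be retracted. This leaves $6+6=12$ crossings.

Both arcs are tight, as in Lemma \ref{lem:systems}(ii). Each crossing with $c$ gives two with $C$, and (F1) completes the proof.
\end{proof}

\section{The Braids}\label{sec:braids}

\subsection{Twisting}

Fix $N\ge1$, and write $T=T_C^N$. For an arc system $b\in\{a,a'\}$, define
$$
\rho_b=\phi_b\,T\,\phi_b^{-1}\Delta=T_{\phi_b(C)}^N\,\Delta\in B_n .
$$

Let $\delta_l(b)$ be the following loop at $*$. It runs clockwise just inside $\partial D$ until it has crossed $b_1,\dots,b_l$. It then follows $b_l$ to its end, goes clockwise around the puncture there, and returns on the other side of $b_l$. Finally it goes back along $\partial D$ to $*$. We draw it so that it meets $U$ only in vertical segments through $c$.

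Its word is $x_1\cdots x_l\,x_{l-1}^{-1}\cdots x_1^{-1}$, and $\phi_b(\delta_l(b))$ is isotopic to $\Delta(\eta_{n+1-l})$. Hence
\begin{equation}\label{eq:transfer}
\rho_b(\eta_j)\simeq\phi_b\big(T\delta_l(b)\big),\qquad l=n+1-j .
\end{equation}
We take $T$ to be supported in a very thin annulus along $C$. Then $T\delta_l(b)$ is obtained from $\delta_l(b)$ by turning left at each crossing with $C$ and making $N$ circuits of $C$.

\begin{lemma}\label{lem:reduced}
The word of $T\delta_l(b)$ with respect to $b$ is reduced.
\end{lemma}

\begin{proof}
Apply $\phi_b$, so that the arcs of $b$ become the chopsticks, and write $C$ for the image curve. The untwisted loop descends on the right of $\varepsilon_l$ and ascends on its left. Suppose that $C$ meets $\varepsilon_l$ in $r$ points. If $r=0$ there is nothing to prove.

On the way down, a left turn leads away from $\varepsilon_l$, and each circuit of $C$ finishes by crossing $\varepsilon_l$ from left to right. On the way up, a left turn again leads away from $\varepsilon_l$, and each circuit finishes by crossing it from right to left. The word is therefore
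$$
x_1\cdots x_l\;V_1^N\cdots V_r^N\;W_r^N\cdots W_1^N\;x_{l-1}^{-1}\cdots x_1^{-1},
$$
where each $V_h$ and $W_h$ is a cyclic rotation of the word of $C$ or of its inverse, $V_h$ ends in $x_l$, and $W_h$ ends in $x_l^{-1}$. These words are cyclically reduced by Lemma \ref{lem:systems}(iii). So no $V_h$ begins with $x_l^{-1}$, and no $W_h$ begins with $x_l$. The only possible cancellation is between $V_r$ and $W_r$, and it occurs only if $W_r$ begins with $x_l^{-1}$.

Suppose that it does, and let $y$ be the lowest point of $C\cap\varepsilon_l$. Then $C$ leaves $y$ to the left and, without meeting any other chopstick, reaches the right side of $\varepsilon_l$ at a point $y'$. We have $y'\ne y$, since $C$ encloses two punctures. In the disk obtained by cutting along the chopsticks, this chord of $C$ cuts off a region bounded by the left side of $\varepsilon_l$ below $y$ and the right side of $\varepsilon_l$ below $y'$. The chord of $C$ which leaves $y$ to the right lies in this region. Since $y$ is lowest, that chord must end on the right side of $\varepsilon_l$. This gives a cancelling pair in the word of $C$, a contradiction.
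\end{proof}

\begin{lemma}\label{lem:twist}
Let $\eta=\delta_l(b)$, and put $G=1+tq+\dots+(tq)^{2N-1}$. Then
$$
\langle T\eta,b_k\rangle=\langle\eta,b_k\rangle+G\,[\eta]\,\Big(q^{-1}(1+tq)\,\overline{[b_k]}+m(b_k)\Big).
$$
Here $m(b_k)=0$ unless $b_k$ ends at an endpoint of $c$, in which case $m(b_k)$ is a monomial depending only on the arc $b_k$.
\end{lemma}

\begin{proof}
At each crossing $p\in\eta\cap c$, the loop $T\eta$ makes a detour. It turns left, goes $N$ times clockwise around $C$, crosses $c$ at $p$, goes $N$ times counterclockwise around $C$, and rejoins $\eta$. The detour has total winding zero and adds no net turning. So the original points of $\eta\cap b_k$ keep their gradings, and it remains to find the contribution of each detour.

The detour consists of straight runs parallel to $c$, separated by half turns around the endpoints of $c$. The first $2N$ half turns are clockwise, and the last $2N$ are counterclockwise. Define the \emph{height} of a run to be the number of clockwise half turns before it, minus the number of counterclockwise ones. There are two runs of each height $h=0,\dots,2N$. For $0<h<2N$, both pass along all of $c$. For $h=0$ and for $h=2N$, the two runs end or begin beside $p$, and together they pass along $c$ exactly once.

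Let $p'$ be a crossing of $b_k$ with $c$. A run of height $h$ which passes $p'$ meets $b_k$ in one point, at which
$$
A=\omega_\eta(p)+\omega(p,p')+h-\omega_{b_k}(p'),\qquad
M=\big\lfloor\tau_\eta(p)-\tfrac12+h-\tau_{b_k}(p')\big\rfloor .
$$
This point contributes $q^{-1}(tq)^h\wt(p)\wt(p')^{-1}$. The sum of $(tq)^h$ over all runs passing $p'$ is
$$
1+2tq+\dots+2(tq)^{2N-1}+(tq)^{2N}=(1+tq)G,
$$
regardless of the order of $p$ and $p'$ along $c$. Summing over $p$ and $p'$ gives the term containing $\overline{[b_k]}$.

Finally, suppose that $b_k$ ends at an endpoint of $c$, and let $c_1$ be a point of $c$ close to that endpoint. For each $h=0,\dots,2N-1$ there are two half turns between heights $h$ and $h+1$, one at each end of $c$. The one at our endpoint crosses the final horizontal segment of $b_k$. There the turning of $T\eta$ is $\tau_\eta(p)+h$, and its winding is $\omega_\eta(p)+\omega(p,c_1)+h$ plus a constant. The crossing therefore contributes $(tq)^h\wt(p)$ times a monomial depending only on $b_k$. Summing over $h$ and $p$ gives the remaining term.
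\end{proof}

\subsection{The groups agree}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $s=1$. We compare $\rho_a$ with $\rho_{a'}$. By (\ref{eq:transfer}) and Lemmas \ref{lem:one} and \ref{lem:reduced}, their groups of size one agree provided that
$$
\langle T\delta_l(a),a_k\rangle=\langle T\delta_l(a'),a'_k\rangle\qquad\text{for all }l,k .
$$
We check that each ingredient in Lemma \ref{lem:twist} is the same for $b=a$ and $b=a'$.
\begin{itemize}
\item The term $\langle\delta_l(b),b_k\rangle$ does not depend on $b$, as one sees by applying $\phi_b$.
\item We have $[a_k]=[a'_k]$ by Lemma \ref{lem:systems}(i). Also $m(a_k)=m(a'_k)$, because both vanish for $k\le3$ and $a_k=a'_k$ for $k\ge4$.
\item For $l\ge4$, the loops $\delta_l(a)$ and $\delta_l(a')$ coincide. For $l\le3$, the loop $\delta_l(b)$ makes one net clockwise half turn before it starts to follow $b_l$, and it follows $b_l$ back after going clockwise around one puncture. Hence $[\delta_l(b)]=q(1+tq)[b_l]$, which is the same for both systems.
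\end{itemize}
So the groups agree. By Lemma \ref{lem:e}, the curves $\phi_a(C)$ and $\phi_{a'}(C)$ are not isotopic, and so $\rho_a\ne\rho_{a'}$ by (F3). Letting $N$ vary gives infinitely many pairs, again by (F3).

For general $s$, take $c=[0,18s+1]\times\{0\}$. Along it, place $s$ copies of the $31$ non-endpoint punctures and the three arcs of Figure \ref{fig:three}, each copy translated $18$ units from the previous one. This uses $31s+2$ punctures. The arcs of the $r$th copy serve as $\gamma_{3r-2},\gamma_{3r-1},\gamma_{3r}$, and we complete them to an arc system as before.

The proof of Proposition \ref{prop:three} applies to each copy, with all its weights multiplied by a common monomial. We may therefore reconnect each triple in either of the two ways, independently, and obtain $2^s$ arc systems. Lemmas \ref{lem:systems}, \ref{lem:reduced} and \ref{lem:twist} hold for all of them with the same proofs, so the $2^s$ resulting braids $\rho_b$ have the same groups of size one. They are distinct because, as in Lemma \ref{lem:e}, the curve $\phi_b(C)$ has intersection number $48$ or $24$ with the segment $[z_{3r-1},z_{3r}]$, according to the choice made in the $r$th copy.
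\end{proof}

\section{Recovering the Lost Information}\label{sec:rec}

\subsection{A group of size two}

We return to $s=1$, and we assume that $n\ge34$. The last arc of $a$ and $a'$ is then a short arc far from $C$. We will show that $\HFB(\rho_b,\{1,n\},\{2,3\})$ measures the intersection number in Lemma \ref{lem:e}.

\begin{prop}\label{prop:two}
For $b\in\{a,a'\}$,
$$
\operatorname{rk}\HFB(\rho_b,\{1,n\},\{2,3\})=144\,N\cdot i(\phi_b(C),e).
$$
\end{prop}

\begin{proof}
\emph{Step 1: a handleslide.} The surface $\Sigma$ has genus two and carries the curves $\alpha_2,\alpha_3,\beta_1,\beta_n$. The $\alpha$ curves are independent in $H_1(\Sigma)$, and their complement is connected. The curve $\beta_1$ bounds a disk containing the basepoints $w_1$ and $z_n$, and $\beta_n$ bounds a disk containing $w_n$ and $z_1$. After removing neighborhoods of the basepoints, we therefore have a balanced sutured diagram.

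The boundary of a periodic domain cannot involve the $\alpha$ curves, by their independence, and every component of the complement of the $\beta$ curves contains a basepoint. So there are no nonzero periodic domains, and the diagram is admissible. By Juh\'asz's invariance theorem \cite{Juh}, its homology is unchanged by isotopies and handleslides in $\Sigma^\circ$.

Let $\alpha'$ be the curve formed from $e=[z_2,z_3]$, the segment $[w_2,w_3]$, and an arc through each handle, pushed off $\alpha_2\cup\alpha_3$. The curves $\alpha_2,\alpha_3,\alpha'$ cobound a pair of pants with no basepoints, made from the strip between $u_2$ and $u_3$. We may thus replace $\alpha_3$ by $\alpha'$. The new diagram is admissible for the same reason as the old one.

\emph{Step 2: the differential.} The loop $\delta_n(b)$ misses $C$, so $\beta_1$ is the same curve as for the braid $\Delta$. It bounds a thin disk which runs from $w_1$ along the left and top of $\partial D$ to $z_n$. In particular it misses $\alpha'$ and meets $\alpha_2$ in two points. These points cut $\beta_1$ into two arcs. On the inner side of these arcs lie regions containing $w_1$ and $z_n$, and on the outer side of both lies the region containing $p_L$.

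Isotope $\beta_n$ across innermost bigons until it has no bigon with $\alpha'$. Such a bigon cannot meet a region that contains a basepoint, so the description of the regions along $\beta_1$ remains valid. A generator now consists of one of the two points of $\alpha_2\cap\beta_1$ together with a point of $\alpha'\cap\beta_n$.

Consider a holomorphic curve counted by the differential, in the cylindrical model of \cite{Lip}. Its domain has multiplicity zero on both sides of $\beta_1$. By the open mapping theorem, the component with boundary on $\beta_1$ projects to a single point of $\Sigma$, so it is a trivial strip at a point of $\alpha_2\cap\beta_1$. The other component gives a Whitney disk for $\alpha'$ and $\beta_n$ in $\Sigma^\circ$. By (F1), no such disk joins two distinct points. The differential therefore vanishes, and the rank is $2\,i(\alpha',\beta_n)$.

\emph{Step 3: the intersection number.} Write $C_b=\phi_b(C)$. We have $\beta_n=T_{C_b}^N(\beta^0)$, where $\beta^0$ is the corresponding curve for the braid $\Delta$. Inside $D$, the curve $\beta^0$ is the loop $\phi_b(\delta_1(b))$, and it is disjoint from $\alpha'$. By (F2),
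$$
i(\alpha',\beta_n)=N\,i(C_b,\alpha')\,i(C_b,\beta^0).
$$
Any component of the complement of $C_b\cup\alpha'$ or of $C_b\cup\beta^0$ which leaves $D$, directly or through a handle, contains $p_L$ or $w_n$. So both intersection numbers can be computed by removing bigons inside $D$. This gives $i(C_b,\alpha')=i(C_b,e)$.

The arc $b_1$ is tight and crosses $c$ in $18$ points. Hence $\delta_1(b)$ is tight, crosses $c$ in $36$ points, and crosses $C$ in $72$. Thus $i(C_b,\beta^0)=72$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Take $N=1$, $\rho=\rho_a$ and $\rho'=\rho_{a'}$. Their groups of size one agree by the proof of Theorem \ref{thm:main}. By Proposition \ref{prop:two} and Lemma \ref{lem:e}, the two ranks are $144\cdot48=6912$ and $144\cdot24=3456$.
\end{proof}

\subsection{Stabilization}

In our examples the chopsticks fail to see how a curve passes between neighboring punctures. Extra strands supply arcs in exactly those places.

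\begin{proof}[Proof of Theorem \ref{thm:stab}]
Work in the disk with $2n-1$ punctures. We may assume that $\rho$ is supported in a thin neighborhood of the segment $[z_1,z_n]$. Let $E$ be the disk obtained by adding to this neighborhood the cone joining it to $*$. Then $E$ contains $\rho(\eta_1),\dots,\rho(\eta_n)$, and its only punctures are $z_1,\dots,z_n$.

Define an arc system $b$ as follows. For $1\le k\le n$, the arc $b_{2k-1}$ descends from the top of $D$ to $z_k$. For $1\le k<n$, the arc $b_{2k}$ descends between $z_k$ and $z_{k+1}$, and then runs to the right, below the real axis, to $z_{2n-k}$. Each $b_k$ meets $E$ in a single arc. The even arcs cut $E$ into $n$ strips, of which the $k$th contains $z_k$ and the first contains $*$. Let $\theta=\phi_b$.

Fix $j\le n$, and isotope $\rho(\eta_j)$ within $E$ until its word with respect to $b$ is reduced. By Lemma \ref{lem:one}, the given ranks determine the number $X_k$ of its crossings with $b_{2k-1}$ and the number $Y_k$ of its crossings with $b_{2k}$. We regard the two ends at $*$ as entering the first strip from the left, and accordingly put $Y_0=2$ and $Y_n=0$.

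Within the $k$th strip, each component of $\rho(\eta_j)$ passes above $z_k$, passes below it, turns around it from the left, or turns around it from the right. Let $A_k,B_k,L_k,R_k$ count these four types. Since the loop is embedded, $L_kR_k=0$. Moreover,
$$
Y_{k-1}=A_k+B_k+2L_k,\qquad Y_k=A_k+B_k+2R_k,\qquad X_k=A_k+L_k+R_k .
$$
The first two equations determine $L_k-R_k$, and hence $L_k$ and $R_k$. The third then gives $A_k$, and the first gives $B_k$.

These numbers determine the picture in each strip, and so they determine $\rho(\eta_j)$ up to isotopy. Its orientation is determined too, since it runs clockwise. We have thus recovered the action of $\rho$ on the fundamental group of the $n$-punctured disk, which determines $\rho$ by Artin's theorem \cite{Art}.
\end{proof}

\end{document}
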